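# Plane graphs of maximum degree 8 are edge-face 9-choosable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the edges and faces of every plane graph of maximum degree at most 8 can be coloured simultaneously from arbitrary lists of size 9. This strengthens both the edge-face colouring theorem of Kang, Sereni and Stehlík and the edge-choosability theorem of Bonamy. It lowers the known threshold for edge-face $(\Delta+1)$-choosability from $\Delta=9$ to $\Delta=8$. The result also holds in the projective plane, to which we further extend edge-face $(\Delta+1)$-colourability for $\Delta\ge7$.

## 1. Introduction

All graphs are finite and simple. In an embedded graph, the following pairs *conflict*: two edges with a common end, an edge and an incident face, and two distinct faces with a common edge. An *edge-face colouring* gives different colours to conflicting elements. The graph is *edge-face $k$-choosable* if such a colouring can be chosen from any lists $L(x)$ of size $k$. Stars show that $\Delta+1$ colours may be needed.

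For plane graphs, $\Delta+1$ colours were shown to suffice for $\Delta\ge10$ by Borodin [2], for $\Delta=9$ by Sereni and Stehlík [6], for $\Delta=8$ by Kang, Sereni and Stehlík [5], and for $\Delta=7$ by Wang, Hu, Wang and Lih [7]. For lists, the best result we know of is due to Hu, Wang and Wang [4]: plane graphs with $\Delta\ge9$ are edge-face $(\Delta+1)$-choosable. For $\Delta=8$, Bonamy [1] proved that the edges alone are 9-choosable.

**Theorem 1.** *Every graph of maximum degree at most 8 embedded in the sphere or the projective plane is edge-face 9-choosable.*

Taking equal lists gives the theorem of [5], and ignoring the faces gives that of [1]. Neither is used in the proof. Together with [4], Theorem 1 shows that every plane graph with $\Delta\ge8$ is edge-face $(\Delta+1)$-choosable.

**Theorem 2.** *Let $k\ge8$. Every graph of maximum degree at most $k-1$ embedded in the sphere or the projective plane is edge-face $k$-colourable.*

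The spherical case of Theorem 2 is the theorem of [7]; the projective case is, to our knowledge, new. We do not settle ordinary colouring for $\Delta=6$ or list colouring for $\Delta=7$.

Lemma 2 and the idea of counting the conflicts of a face come from [5]. Section 4 builds on the configurations and recolouring ideas of [1]: Lemma 9(a) is her configuration $C_{11}$, and Lemmas 7, 8 and 9(b) replace her $C_3$–$C_{10}$. We use Hall's theorem and the 2-choosability of even cycles [3].

## 2. A critical set

We treat two settings together, always with maximum degree at most $k-1$.

* **Setting A:** $k=9$, and the lists are arbitrary sets of size 9.
* **Setting B:** $k\ge8$, and every list is $\{1,\dots,k\}$.

Embeddings need not be cellular. Let $G$ be a counterexample with the fewest edges and no isolated vertices. Let $X$ be a minimal set of edges and faces that cannot be coloured. From now on, only elements of $X$ are coloured.

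A face is *hard* if it is in $X$, and *soft* otherwise. Its length $\ell(f)$ is the number of edge sides on it. A *triangle* is a face of length 3. For an edge $e$, let $b(e)\in\{0,1,2\}$ be the number of its sides on hard faces. Call $e$ *open* if $b(e)=0$. An edge $uv$ conflicts with at most $d(u)+d(v)-2+b(uv)$ elements of $X$. An edge $uv\in X$ is *tight* if $d(u)+d(v)+b(uv)=k+2$.

**Lemma 1.**

(a) *Each element of $X$ conflicts with at least $k$ elements of $X$. In particular, $d(u)+d(v)+b(uv)\ge k+2$ for $uv\in X$, and triangles are soft.*

(b) *Every edge with $b\le1$ is in $X$, and $G$ has minimum degree at least 2.*

(c) *Suppose that $x\in X$ conflicts with exactly $k$ elements of $X$, as a tight edge does. In every colouring of $X-x$, these elements carry exactly the colours of $L(x)$. Hence none of them can be recoloured on its own.*

(d) *No 4-cycle consists of tight edges.*

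*Proof.* Parts (a) and (c) follow from the minimality of $X$. For (d), uncolour the cycle. Each of its edges has two available colours, so the colouring extends.

For (b), let $e$ lie between faces $f$ and $f'$, where $f$ is soft or $f=f'$. Colour $G-e$, giving the merged face the list of $f'$. This yields a colouring of $X\setminus\{e\}$, so $e\in X$. In particular a pendant edge would be in $X$, but it has at most $k-1$ conflicts. ∎

We use (a) and (b) without further comment.

**Lemma 2 (Setting B).** *Let $uvw$ be a triangle with $uv$ tight and $vw$ open. Then $d(w)=k-1$, and $uw$ is incident with a hard face that is not incident with $uv$.*

*Proof.* Colour $X-uv$, and let $\gamma$ be a colour on no edge at $w$. Since $vw$ cannot be recoloured, $\gamma$ is on an edge at $v$. By Lemma 1(c), it is on no edge at $u$ and on no face at $uv$. Since $uw$ cannot be recoloured, $\gamma$ is the colour of the hard face at $uw$. Thus $\gamma$ is unique, and $d(w)=k-1$. ∎

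## 3. Discharging common to both theorems

A face has type T if it is a triangle, S if it is any other soft face, and H if it is hard. The type of an edge lists the types of its two sides. The type of a vertex lists those of its corners in cyclic order. We use the following terms.

* A vertex is *soft* if it has no H corner.
* The *rims* of a vertex $v$ are the edges opposite $v$ in its triangles.
* A *2-ear* is a 2-vertex of type TH or SH. Every other 2-vertex has type HH.
* A *3-ear* is a 3-vertex of type TTH.
* A 5-vertex is *pure* if it has five open rims.
* A 5-vertex is *special* if it has type HHHHH and at least four of its edges are in $X$ and lead to 3-vertices. This requires $k=8$.

Give each vertex charge $d(v)-6$. Give each face charge $2\ell(f)-6$ if it is an open disc, and $2\ell(f)$ otherwise. Other faces than discs have nonpositive Euler characteristic, so by Euler's formula the total charge is at most $-6$. We shall redistribute it so that all charges are nonnegative.

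Put $\eta=1$ in Setting A and $\eta=\frac12$ in Setting B.

**R1.** Each non-triangular face gives $\frac12$ to an edge for each side of that edge on the face. A hard face gives $1$ instead if the edge has $b=1$ or is not in $X$.

**R2.** At each of its corners, a hard face gives $1$ to a 2-vertex of type HH, $\eta$ to a 2-ear, and $\frac12$ to a 3-ear.

**R3.** Each edge pays its ends of degree at most 5 as follows.

| Edge type | Received in R1 | To degree 2 or 3 | To degree 4 | To degree 5 |
|---|---|---|---|---|
| TT | 0 | 0 | 0 | 0 |
| TS | 1/2 | 1/2 | 1/2 | 1/2 |
| SS, TH | 1 | 1 | 1 | 1/2 |
| SH | 3/2 | 3/2 | 1 | 1/2 |
| HH | 1 (2 if not in $X$) | 1 | 1/2 | 1/2 |

There are three exceptions, which occur only if $k=8$:

* a TS edge with degrees $(5,5)$ pays nothing;
* a TH edge with degrees $(4,5)$ pays $\frac12$ to each end;
* an HH edge of $X$ with degrees $(3,5)$ pays nothing to its 5-vertex.

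**R4.** A TH edge gives its remaining charge to the third vertex of its triangle.

No edge pays more than it receives. Indeed, if both ends of an edge of $X$ have degree at most 5, their degrees are $(5,5)$ when $b=0$, and $(4,5)$ or $(5,5)$ when $b=1$. When $b=2$, they are $(3,5)$ or both at least 4. Note that a non-open rim with both ends of degree at least 6 passes on $1$ in R4.

**Lemma 3.** *After R1–R4, only the following vertices can have negative charge.*

| Vertex | Charge at least |
|---|---|
| 2-ear with no open rim | $\eta-1$ |
| 2-ear with an open rim | $\eta-2$ |
| 3-ear with two open rims | $-1/2$ |
| soft 3-vertex with $r\ge1$ open rims | $-r$ |
| soft 4-vertex with $r\ge3$ open rims | $2-r$ |
| pure or special 5-vertex | $-1$ |

*Proof.* For 2-vertices, and for 3-vertices with an H corner, this is read directly from the rules. A soft 3- or 4-vertex receives $1$ for each S corner, through the two edges of that corner, and $1$ for each non-open rim.

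Let $v$ be a 4-vertex with an H corner. Every edge not of type TT pays it at least $\frac12$, and an SH edge pays it $1$. This leaves only the types TTHH and TTTH. In these types, $v$ has two TH edges $vu$, each in a triangle $vuw$ with $vw$ open. If $d(u)\ge6$, then $vu$ pays $1$. If $d(u)=5$, then $vu$ pays $\frac12$, and by Lemma 2 the rim $uw$ is a TH edge with degrees $(5,7)$, which passes on another $\frac12$. So $v$ receives at least 2.

Let $v$ be a 5-vertex that is not special. If it has an H corner, at least two edges pay it $\frac12$. Suppose that it is soft. Each triangle $vuw$ with $d(u)=5$ brings it $\frac12$ through $uw$, again by Lemma 2. Thus every TS or SS edge yields $\frac12$, directly or through a rim, and we are done if $v$ has an S corner. If $v$ has type TTTTT, it receives $1$ when it has a neighbour of degree 5, and otherwise when it has a non-open rim. ∎

A soft face keeps nonnegative charge, since $\ell/2\le2\ell-6$ for $\ell\ge4$.

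Now let $f$ be a hard face. Cut its boundary walks at all corners except those at 2-vertices and 3-ears. The resulting *segments* are of three kinds:

* a single edge with $b=1$, of *weight* 1;
* the two edges of an ear, of weight 2;
* a *thread*: a walk of one or more HH edges whose inner vertices have degree 2. If $x$ of its edges are in $X$, its weight is $1+x$. Only its end edges can be in $X$, so $x\le2$.

All edges of a thread have the same face on their other side. So the weight of a segment bounds the number of elements of $X$ that conflict with $f$ along it.

The *saving* of a segment is twice its length minus what $f$ pays to its edges and inner vertices. A thread with $j$ inner vertices has saving
$$2(j+1)-j-\left(j+1-\tfrac x2\right)=1+\tfrac x2.$$
Checking the other kinds, every segment of weight $w$ has saving $(w+1)/2$, except that a 2-ear in Setting A has saving $w/2=1$.

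A boundary walk with no cut is a cycle of 2-vertices. It costs exactly twice its length and contributes at most one conflict, so it cannot bound a hard disc. We have proved the following.

**Lemma 4.** *After R1–R4, a hard face that is not a disc has charge equal to its total saving. A hard disc has charge $(W+N)/2-6$. Here $W\ge k$ is its total weight and $N$ is its number of segments, not counting 2-ears in Setting A.*

## 4. Proof of Theorem 1

Throughout this section we are in Setting A.

### 4.1 Faces

**Lemma 5.** *Every hard disc $f$ has $W+N\ge12$.*

*Proof.* If $W=11$, then $N\ge1$ by parity. So assume that $W\le10$.

We first show that no two 2-ears of $f$ have a common neighbour. Otherwise, by Lemma 1(d), their edges form a path $e_1e_2e_3e_4$. Colour all of $X$ except these edges and $f$. The edges have at least $2,3,3,2$ available colours, and $f$ has at least 3. Colour $f$ so that $e_1$ keeps two colours, and then colour $e_4,e_3,e_2,e_1$, a contradiction.

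Hence there are at most $N$ 2-ears, so $9\le W\le5N$ and $N\ge2$. The only remaining case is $W=9$, $N=2$. Then $f$ has two disjoint 2-ears $e_1e_2$ and $e_3e_4$ joined by a thread of weight 3. Let the end edges $g_1$ and $g_2$ of the thread meet $e_2$ and $e_3$ respectively.

Colour all of $X$ except these six edges and $f$. The edges $e_1,e_2,g_1$ have at least $2,3,2$ available colours. Colour $g_1$ so that the available sets of $e_1$ and $e_2$ are not the same pair. Colour $g_2,e_3,e_4$ greedily; none of them conflicts with $e_1$ or $e_2$. Now $f,e_1,e_2$ each have at least two available colours, and at least three in total. So the colouring extends, a contradiction. ∎

### 4.2 Moves

Fix a partial colouring and a vertex $y$. For an edge $yx$, written with $y$ first, let $A(yx)$ consist of the colours of $L(yx)$ that are on no other edge at $x$ and on no hard face at $yx$. Then
$$|A(yx)|\ge10-d(x)-b(yx).$$
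We shall use the equality case:

> **(E)** If $yx$ is open and $|A(yx)|=10-d(x)$, then the other edges at $x$ carry exactly the colours of $L(yx)\setminus A(yx)$.

A *move at $y$* is a proper recolouring of the coloured edges at $y$. It changes at most one edge at any other vertex. An edge $yx$ is *movable* if some move at $y$ changes its colour.

Let $D_y$ be the digraph on the coloured edges at $y$ with an arc $g\to h$ whenever $h\ne g$ and the colour of $h$ is in $A(g)$. Every edge on a directed cycle is movable: give each edge of the cycle the colour of its successor.

**Lemma 6.** *Suppose that all coloured edges at $y$ are open and that one of them is not movable. Then there is a* block: *a set $K$ of at least two movable edges at $y$ such that, for each $g\in K$, all colours of $A(g)$ are on edges of $K$.*

*Proof.* Take a terminal strong component $K$ of $D_y$ reachable from the immovable edge. If some $A(g)$ with $g\in K$ contained a colour unused at $y$, we could give it to $g$ and shift colours along a path, moving the immovable edge. Thus all colours of $A(g)$ are on $K$. Since $|A(g)|\ge2$, we have $|K|\ge2$, and each edge of $K$ lies on a cycle. ∎

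### 4.3 Further rules

A triangle $uvw$ is *thin*, with *tip* $v$, if $uw$ is open and $v$ is a 2-vertex or a soft 3-vertex. Then $d(u)=d(w)=8$, and $uv$ and $vw$ are tight.

Let $d(u)\in\{7,8\}$. A neighbour $y$ of $u$ is a *client* of $u$ if all of the following hold:

* $y$ is a 3-ear, a soft 4-vertex or a pure 5-vertex;
* $uy$ lies in two triangles $uyx$ and $uyx'$ with $ux$ and $ux'$ open;
* if $d(u)=7$ and $d(y)=5$, then $y$ has at most one neighbour of degree 8.

We call $x$ and $x'$ the *flanks* of $y$. They have degree at least 6, so two clients are never consecutive around $u$. A client of a 7-vertex has degree 4 or 5.

**A1.** The tip of a thin triangle receives $\frac12$ from each of the other two vertices.

**A2.** An 8-vertex gives $\frac14$ to each 5-client whose flanks both have degree 8, and $\frac12$ to every other client.

**A3.** A 7-vertex gives $\frac12$ to each 4-client, and divides the rest of its initial charge equally among its 5-clients.

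A soft 4-vertex with three open rims is a client of two neighbours, and one with four open rims is a client of all four. So these rules cover every deficit in Lemma 3 except those of pure 5-vertices. It remains to check 8-vertices, 7-vertices and pure 5-vertices.

### 4.4 Vertices of degree 8

**Lemma 7.** *An 8-vertex $u$ gives away at most 2.*

*Proof.* Let $u$ have $g$ clients and lie in $\tau$ thin triangles, with $p\ge\tau/2$ distinct tips. For a thin triangle $uvw$ with tip $v$, call $w$ an *anchor*. By Lemma 1(d) there are $\tau$ distinct anchors. Let $n=8-\tau-p-g$ be the number of remaining neighbours, and let $n_0$ of these be joined to $u$ by open edges. An anchor is a flank of at most one client, so
$$2g\le\tau+2n_0.\tag{1}$$
We may assume that $\tau+g\ge5$, that is, $p+n\le3$. Since $g\le4$, we have $\tau\ge1$.

*Step 1: the digraph at $u$.* Let $uvw$ be thin with tip $v$, put $e=uv$, and take any colouring of $X-e$. The tight edge $vw$ cannot be recoloured. Hence:

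> **(F)** $L(vw)$ consists of the colour of $vw$ and the colours of its eight coloured conflicts.

Let $U$ be the set of the seven colours on edges at $u$. By Lemma 1(c), $A(ux)\subseteq U$ for every neighbour $x$. Equality holds for tips, by size.

By (F), applied before and after a move, $uw$ is on no cycle of $D_u$. The same is true of every anchor edge. Indeed, for another tip $v'$ we can transfer the colour of $uv'$ to $e$, which only renames a vertex of $D_u$.

Let $K$ be a terminal strong component of $D_u$. Anchor edges have positive out-degree and lie on no cycle, and tip edges point to all other edges. So $K$ contains neither kind. Every $h\in K$ has $|A(h)|\le|K|$. Consequently, if $K$ contains a client edge then $|K|\ge5$, and if $|K|=1$ then its edge is not open. In particular $n\ge1$.

*Step 2: counting.* Suppose that $n=1$. Then $p\le2$ and $\tau\le4$, so $g\le3$ by (1). Thus $K$ is the single remaining edge, and $n_0=0$. Now (1) and $\tau+g\ge5$ force $\tau=4$ and $p=2$. So both tip edges have type TT, and exactly one edge at $u$ is not open. This is impossible, because a hard corner has two edges.

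Hence $n=2$ and $p=1$, and (1) gives $\tau=2$ and $g=3$. The neighbours of $u$ are, in cyclic order,
$$v,\ w,\ a,\ x_1,\ b,\ x_2,\ c,\ w',$$
where $a,b,c$ are clients and $w,w'$ are anchors. Statement (F) holds for both anchors. In any colouring of $X-e$, one of the following holds:

1. $K=\{ux_1,ux_2\}$, both $x_i$ have degree 8, and each $A(ux_i)$ is the pair of colours on $K$.
2. $K=\{ua,ux_1,ub,ux_2,uc\}$, and each client $y$ has degree 5, with $A(uy)$ equal to the set of colours on $K$.

We show that all three clients have degree 5 and both $x_i$ have degree 8. Then $u$ gives only $1+\frac34$.

*Step 3: the clients have degree 5.* Suppose that a client $y$ has smaller degree. Then alternative 1 holds in every colouring of $X-e$. By (E) and (F), no move at $y$ changes an edge from $y$ to a flank.

If $d(y)=4$, Lemma 6 shows that the other two edges at $y$ form a block. But one of them is $yu$, and $|A(yu)|\ge3$ because $e$ is uncoloured. This is a contradiction.

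So $y$ is a 3-ear. Let its flanks be $x\in\{x_1,x_2\}$ and $x'$. Write $r=yx$, $r'=yx'$, $t=ux$ and $t'=ux'$. Let $\rho,\rho'$ be the colours of $r,r'$, and put $R=\{\rho,\rho'\}$.

Uncolour $uy$. In every colouring of $X-\{e,uy\}$, these two tight edges have the same unique available colour. Thus $L(uy)$ is the disjoint union of $U$ and $R$, where $U$ is $L(e)$ minus the colours of $vw$ and $vw'$. So no recolouring that fixes $vw$ and $vw'$ can change $R$.

Let $O$ be the set of colours on the seven coloured conflicts of $r$ other than $t$ and $r'$. Every colour of $L(r)\setminus R$ is in $O$ or on $t$. This remains true after swapping the colours of $ux_1$ and $ux_2$. Therefore $L(r)$ is the disjoint union of $R$ and $O$. In particular, $\rho'\in L(r)\setminus O$.

The list of $r'$ contains a colour $\beta\ne\rho'$ that is on none of its seven coloured conflicts other than $r$ and $t'$. As $R$ cannot change, $\beta$ is the colour of $r$ or of $t'$. In the first case we can swap the colours of $r$ and $r'$, which is a forbidden move at $y$.

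In the second case, take a directed path from $t'$ to $t$ in the original $D_u$. It exists because $K$ is the only terminal component. Give each edge of the path other than $t$ the colour of its successor, keeping $uy$ uncoloured. Then colour $t,r,r'$ with $\rho,\rho',\beta$ respectively; here $\rho\in L(t)$ by (E). This colouring is proper and changes $R$, a contradiction.

*Step 4: both $x_i$ have degree 8.* Suppose that $x\in\{x_1,x_2\}$ has degree at most 7. Then alternative 2 always holds. Let $Z$ be the set of colours on $K$. For each client $y$, the four edges at $y$ other than $uy$ carry exactly the colours $R_y=L(uy)\setminus Z$.

Let $y,y'$ be the clients with flank $x$. At most four edges at $x$ differ from $ux,yx,y'x$. So there is a colour $\gamma\in L(yx)\setminus R_y$ on none of them, and likewise a colour $\gamma'\in L(y'x)\setminus R_{y'}$.

If $\gamma$ is on $y'x$ and $\gamma'$ is on $yx$, swap the colours of these two edges. Otherwise, by symmetry, $\gamma$ is not on $y'x$. In that case give $\gamma$ to $yx$, and recolour $ux$ from its original set $A(ux)\subseteq Z$, avoiding $\gamma$ and the colour of the other $ux_i$. This is possible since $|A(ux)|\ge3$.

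In both cases the three remaining colours of $Z$ can be assigned to the client edges, which have at least $2,2,3$ choices. So $Z$ is unchanged, but the set of colours on the other four edges at $y$ has changed, a contradiction. ∎

### 4.5 Vertices of degree 7

Call a 7-vertex $u$ *crowded* if it has three clients, the most it can have. Its neighbours are then, in cyclic order,
$$x_0,\ a,\ x_1,\ b,\ x_2,\ c,\ x_3,$$
where $a,b,c$ are the clients. The clients are pairwise nonadjacent, and each edge $t_i=ux_i$ is open. Call $x_1$ and $x_2$ the *inner* flanks.

**Lemma 8.** *A crowded vertex has at most one 4-client.*

*Proof.* Suppose that it has at least two. A *state* is a colouring of $X-\{ua,ub,uc\}$. For a 4-client $y$, let $R_y$ be the set of the three colours on edges at $y$.

In a state, the edge to a 4-client has at least two available colours, and the edge to a 5-client has at least one. Since the state does not extend, all edges to 4-clients have the same available pair. Thus $R_y\subseteq L(uy)$, and $U=L(uy)\setminus R_y$ is the same set for all 4-clients $y$. It contains the colours of all the $t_i$.

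A move at one of $u,a,b,c$ leaves the edges at some 4-client unchanged. It therefore preserves $U$ and every $R_y$. Consequently $A(t_i)\subseteq U$, and $A(yx)\subseteq R_y$ for each coloured edge at a 4-client $y$. Moves at 4-clients involve only colours outside $U$, so they preserve every $A(t_i)$. Call $t_i$ *wide* if $|A(t_i)|\ge3$. A wide edge is in no block of size 2.

In every state, the following hold for a 4-client $y$ with flanks $x,x'$.

**(i)** *At most $d(x)-7$ of the edges $zx$ with $z\in\{u,a,b,c\}\setminus\{y\}$ are movable.*

The set $L(yx)\setminus R_y$ has at least six colours. They are all on edges at $x$ other than $yx$, both before and after any move. So none of them is on a movable edge.

**(ii)** *If $d(x)=7$ or $ux$ is movable, then $yx'$ is movable. If $zx$ is movable for another client $z$, then $yx'$ is movable now or after a move at $z$.*

In each case the proof of (i) shows that $|L(yx)\setminus R_y|=6$, so $R_y\subseteq L(yx)$. It also shows that, apart from $yx$, only the movable edge at $x$ can carry a colour of $R_y$. The edge $ux$ never does. The edge $zx$ avoids the colour of $yx'$ before or after it is moved. At that point the colour of $yx'$ is in $A(yx)$. So the two other coloured edges at $y$ are not a block, and Lemma 6 applies.

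**(iii)** *If $yx$ is movable, then $ux$ is wide.*

After the move, the old colour of $yx$ is absent at $x$. It is not in $U$, so it is not in $L(ux)$. Hence $|A(ux)|\ge9-6$.

We also have:

**(iv)** *Every client has a movable edge to a flank.*

A block at a 4-client contains at least two of its three coloured edges. A 5-client has at most one neighbour of degree 8, so a block there contains at least three of its four coloured edges. Now apply Lemma 6.

When $a$ and $b$ are both 4-clients, (i)–(iii) have two consequences. The same consequences hold symmetrically for any two 4-clients with a common flank.

**(v)** *If $t_1$ is movable, then $\{t_1,t_3\}$ is a block, $d(x_2)=8$, and $bx_2$ is movable.*

By (i), $ax_1$ and $bx_1$ are immovable. By (ii), $t_0$ and $t_2$ are immovable, $d(x_2)=8$, and $bx_2$ is movable. Lemma 6 gives the block.

**(vi)** *If $ax_1$ is movable, then $t_2$ is wide.*

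Apply (ii) and (iii) to $b$.

Up to symmetry, there are three cases for the degrees of $(a,b,c)$.

*Case $(4,4,4)$.* If $t_1$ is movable, then by (v) and (vi) the edge $t_3$ is wide and lies in a block of size 2. So $t_1$ is immovable, and likewise $t_2$. Thus $\{t_0,t_3\}$ is a block. But $bx_1$ or $bx_2$ is movable by (iv), so $t_0$ or $t_3$ is wide by (vi), a contradiction.

*Case $(4,5,4)$.* We may assume that $d(x_1)=7$. By (i), $t_1$ and $bx_1$ are immovable. So $bx_2$ is movable by (iv), and $t_2$ is immovable by (i). Thus $\{t_0,t_3\}$ is a block. But $t_0$ is wide by (ii) and (iii), a contradiction.

*Case $(4,4,5)$.* The vertices $x_2$ and $x_3$ do not both have degree 8, so $t_1$ is immovable by (v). Hence there is a block $K\subseteq\{t_0,t_2,t_3\}$. It is not $\{t_0,t_2\}$, because if $t_0$ is movable then $t_2$ is wide, by (ii) and (vi).

If $d(x_2)=7$, then $K=\{t_0,t_3\}$ by (i). If $d(x_2)=8$, then $d(x_3)\le7$, so $t_3$ is wide and $K=\{t_0,t_2,t_3\}$. In both cases, and in every state, $A(t_3)$ is the set of colours on $K$ and has size $10-d(x_3)$. By (E), $cx_3$ is immovable. By (i), so is $cx_2$. This contradicts (iv). ∎

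Thus every 7-vertex ends with nonnegative charge. It gives each 5-client at least $\frac12$ if it is not crowded, $\frac13$ if it has three 5-clients, and $\frac14$ otherwise.

### 4.6 Pure vertices

**Lemma 9.** *Let $v$ be a pure 5-vertex.*

(a) *No three consecutive neighbours of $v$ have degree 6.*

(b) *Suppose that $v$ is a client of a crowded vertex $u$ and has two 6-neighbours $x,y$, where $x$ is a flank of $v$. Then $x$ is not an inner flank, and $u$ has no 4-client.*

*Proof.* (a) Let $y_1,y_2,y_3$ be such neighbours. Put $e_i=vy_i$, $g=y_1y_2$ and $h=y_2y_3$. Colour the rest of $X$, and shrink the available lists of $e_1,e_2,e_3,g,h$ to sizes $3,4,3,2,2$.

If $g$ and $e_3$ have a common available colour, use it on both. Otherwise colour one of them with a colour not available for $e_2$. Then greedily colour $h$, any uncoloured one of $g$ and $e_3$, then $e_1$, and finally $e_2$.

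(b) In every colouring of $X-\{vx,vy\}$, these two tight edges have the same unique available colour. Let $O_x$ and $O_y$ be the sets of colours on edges at $x$ and at $y$. Then
$$O_x=L(vx)\setminus\bigl(L(vy)\setminus O_y\bigr).$$
So it suffices to change $O_x$ without changing $O_y$. Uncolour $ux$ and the three client edges at $u$.

Suppose that $x$ is an inner flank, shared with a client $v'$. Uncolour $v'x$ too. Now $ux$ has at least three available colours. After any of these choices, we can greedily colour the edge to the third client, then $uv'$, $uv$ and $v'x$. Only two edges at $x$ were recoloured, so the three choices cannot all give the same $O_x$.

Suppose instead that $u$ has a 4-client $z$. The edge $ux$ has at least two available colours. After either choice, we can greedily colour the edge to the third client, then $uz$ and $uv$. The two choices give different sets $O_x$.

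In neither case is an edge at $y$ recoloured, so both are impossible. ∎

We now show that a pure 5-vertex $v$ receives at least 1. All its neighbours have degree at least 6. If all have degree 8, it receives $\frac54$. If between two and four have degree 8, at least two of them give it $\frac12$.

So assume that at most one neighbour has degree 8. Then $v$ is a client of every neighbour of degree 7 or 8. Each of these gives at least $\frac14$, and an 8-neighbour gives $\frac12$. This suffices if $v$ has at most one 6-neighbour.

A 7-neighbour lying between two 6-neighbours is not crowded, by Lemma 9(b), so it gives at least $\frac12$. This settles the cyclic patterns $(6,6,*,6,*)$ and $(6,*,6,*,*)$, where $*$ denotes degree at least 7.

By Lemma 9(a), only the pattern $(6,6,*,*,*)$ remains. Call the last three neighbours $u_1,u_2,u_3$. If one gives at least $\frac12$, we are done. So assume that all three are crowded 7-vertices.

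By Lemma 9(b), $u_1$ and $u_3$ have only 5-clients, and $u_2$ is an inner flank for both. Hence $u_2$ has consecutive neighbours $v',u_1,v,u_3,v''$, where $v'$ and $v''$ are pure 5-vertices. Each of its other two neighbours is adjacent to $v'$ or $v''$, and so has degree at least 6. Thus $u_2$ also has no 4-client, and each $u_i$ gives $\frac13$ to $v$.

All final charges are nonnegative. This contradiction proves Theorem 1. ∎

## 5. Proof of Theorem 2

Throughout this section we are in Setting B.

**Lemma 10.** *Let $v$ be a soft vertex of degree $d$.*

(a) *If $d=3$, then $v$ is in no triangle.*

(b) *If $d=4$, then $v$ has at most two open rims.*

(c) *If $d=5$ and $v$ is pure, then all its neighbours have degree $k-1$.*

*Proof.* Let $u_1,\dots,u_d$ be the neighbours in cyclic order. Let $M_i$ be the set of colours on no edge at $u_i$ other than $vu_i$. Then $|M_i|\ge k+1-d(u_i)\ge2$.

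(a) Let $vu_1u_2$ be a triangle, and colour all of $X$ except the edges at $v$. By Hall's theorem we may assume that every $M_i$ is $\{1,2\}$. The edge $u_1u_2$, of colour $a$, is on at most one hard face, so it can be recoloured with 1 or 2, say 1. Colour $vu_1,vu_2,vu_3$ with $a,2,1$.

(b), (c) In a counterexample we can choose the labels so that $u_du_1$ and $u_1u_2$ are open rims and $|M_1|\ge d-2$. Colour $X-vu_1$. Let $c_i$ be the colour of $vu_i$, and put $U=\{c_2,\dots,c_d\}$. Then $M_1\subseteq U$.

*Case 1: some $M_j\not\subseteq U$.* Then $c_j\notin M_1$, so $M_1=U-c_j$. For $i\notin\{1,j\}$ we have $M_i\subseteq M_1$, since otherwise we could give $c_i$ to $vu_1$ and recolour $vu_i$ and, if necessary, $vu_j$.

By symmetry $j\ne2$. Recolour $u_1u_2$ from $M_2-c_2$, and give its old colour $a$ to $vu_1$. Since $|M_j\setminus M_1|\ge2$, we can colour $vu_j$ from this set avoiding $a$. This colours $X$.

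*Case 2: every $M_i\subseteq U$.* Since $|U\setminus M_1|\le1$, one of the two rims at $u_1$, say $u_1u_2$, has a colour $a\notin U$. If $M_1\cap M_2$ contains a colour other than $c_2$, put it on $u_1u_2$ and give $a$ to $vu_1$. So we may assume that $M_2=\{c_2,\gamma\}$ and $M_1=U-\gamma$.

Put $T=U-c_2$. For any $t\in T$, the edges $vu_1,vu_2$ can receive the colours $\{c_2,t\}$ in some order. After recolouring $u_1u_2$ with $c_2$, they can instead receive $\{a,t\}$. If $c_2\in M_i$ for some $i\ge3$, give $c_2$ to $vu_i$ and use the pair $\{a,c_i\}$. So we may assume that $M_3,\dots,M_d\subseteq T$.

Suppose that $u_iu_4$ is an open rim with colour $a'\notin T$, where $3\le i\le d$. As $|T|\le3$, there is $\delta\in M_i\cap M_4$. Recolour this rim with $\delta$, give $a'$ to $vu_i$, and colour $vu_4$ from $M_4-\delta$. If $d=5$, colour $vu_{8-i}$ from $M_{8-i}$, avoiding the colour of $vu_4$. Some $t\in T$ is now unused on $vu_3,\dots,vu_d$. Finish with whichever of $\{c_2,t\}$ and $\{a,t\}$ avoids $a'$.

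Such a rim exists if $d=5$, because $|T\setminus M_4|\le1$. If $d=4$, then $M_3=M_4=T=\{\beta,\gamma\}$, say, so it exists whenever $u_3u_4$ is an open rim. Otherwise $u_2u_3$ is the third open rim, and its colour $a'$ is not in $M_2\cup M_3=U$. Recolour it with $\gamma$, and colour $vu_1,\dots,vu_4$ with $\beta,c_2,a',\gamma$. ∎

Call a vertex *needy* if it is a 3-ear, a pure 5-vertex, or a 2-ear whose soft face has length at most 4. A corner at a special 5-vertex is *special* if both its edges are in $X$ and lead to 3-vertices. After R1–R4, apply the following rules.

**B1.** A vertex of degree at least 7 gives $\frac14$ to each needy neighbour.

**B2.** A soft face of length at least 5 gives $\frac12$ to each incident 2-vertex.

**B3.** A hard face gives $\frac14$ to the vertex at each of its special corners.

**Vertices of degree at most 5.** We go through Lemma 3.

* A 2-ear has no open rim, by Lemma 2. It receives the missing $\frac12$ by B1 or B2.
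* A 3-ear with two open rims has no 6-neighbour, by Lemma 2. So it receives $\frac34$ by B1.
* The deficient soft 3- and 4-vertices do not exist, by Lemma 10.
* A pure 5-vertex receives $\frac54$, by Lemma 10(c).
* A special 5-vertex has either five special corners, or three special corners and an edge that pays it $\frac12$.

**Vertices of degree at least 7.** For $d\ge8$ we have $d/4\le d-6$. Let $d(u)=7$, and let $v$ be a needy neighbour of $u$.

If $uv$ is in a triangle $uvx$, then $d(x)\ge6$, so $x$ is not needy. Otherwise $v$ is a 2-ear on a soft 4-face $uvwx$. Then $x$ could be needy only as a 2-ear, which Lemma 1(d) forbids. So no three consecutive neighbours of $u$ are needy, and $u$ has at most four needy neighbours. It gives away at most 1.

**Soft faces.** The 2-vertices on a soft face are pairwise nonadjacent. So a soft face of length $\ell\ge5$ pays at most $3\ell/4\le2\ell-6$ in total.

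**Hard faces.** Let a hard face $f$ have $s$ special corners. Each lies between two single-edge segments of weight 2, and no segment is next to two such corners. So the total saving covers B3, and we may assume that $f$ is a disc. Moreover $W\le3N-2s$, so the final charge of $f$ is
$$\frac{W+N}{2}-\frac s4-6\ \ge\ \frac{2W}{3}-6.$$
This is nonnegative if $W\ge9$. Let $W=8$. Then $k=8$, and the segments contribute eight distinct elements conflicting with $f$. It suffices to show that $s=0$ and $N\ge4$.

Suppose that $f$ has a special corner at $v$, with edges $e_1,e_2$. The vertex $v$ has at least four tight edges to 3-vertices. If four of them were on $f$, they would have total weight 8 and form its whole boundary, which is impossible for four edges with a common end. So one of them, $e_3$, is not on $f$.

Colour all of $X$ except $f,e_1,e_2,e_3$, and shrink their available lists to sizes $2,3,3,2$. Either colour $f$ and $e_3$ alike, or colour them so that one has a colour not available for $e_1$. Then colour $e_2$ and $e_1$. This contradiction shows that $s=0$.

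If $N\le3$, the segment weights are $3,3,2$, so two threads of weight 3 meet at a vertex $w$. Colour $X-f$, and let $\gamma$ be a colour on no edge at $w$. By Lemma 1(c), $\gamma$ is on only one conflict of $f$. So for one of the two threads, $\gamma$ is neither on its edges nor on the face across it. The edge of that thread at $w$ can then be recoloured with $\gamma$, contrary to Lemma 1(c). Hence $N\ge4$.

All final charges are nonnegative. This contradiction proves Theorem 2. ∎

## References

1. M. Bonamy, Planar graphs with $\Delta\ge8$ are $(\Delta+1)$-edge-choosable, *SIAM J. Discrete Math.* 29 (2015); arXiv:1303.4025.
2. O. V. Borodin, Simultaneous coloring of edges and faces of plane graphs, *Discrete Math.* 128 (1994), 21–33.
3. P. Erdős, A. L. Rubin and H. Taylor, Choosability in graphs, *Congr. Numer.* 26 (1980), 125–157.
4. X. Hu, W. Wang and Y. Wang, The edge-face choosability of plane graphs with maximum degree at least 9, *Discrete Math.* 327 (2014).
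5. R. J. Kang, J.-S. Sereni and M. Stehlík, Every plane graph of maximum degree 8 has an edge-face 9-coloring, *SIAM J. Discrete Math.* 25 (2011), 514–533.
6. J.-S. Sereni and M. Stehlík, Edge-face coloring of plane graphs with maximum degree nine, *J. Graph Theory* 66 (2011).
7. Y. Wang, X. Hu, W. Wang and K.-W. Lih, Plane graphs of maximum degree $\Delta\ge7$ are edge-face $(\Delta+1)$-colorable, *J. Graph Theory* 95 (2020).
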